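\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\std}{\stackrel{\rm d}{\rightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{A short proof of the diagonal approximation for the sample covariance
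matrices of heavy-tailed stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sample covariance matrix of a high-dimensional stochastic
volatility model whose noise is regularly varying with index $\alpha\in(0,4)$.
Heiny and Mikosch showed that this matrix is close to its diagonal in spectral
norm, and deduced a Poisson limit for its eigenvalues. We give short proofs of
both theorems. The first proof uses only the inequalities of von Bahr--Esseen
and Golden--Thompson; it involves neither truncation of the entries nor
combinatorics. In the second, a variance calculation replaces large deviation
theory. The arguments also give a polynomial rate for the approximation, cover
the index $\alpha=2$, and show that the volatility need not be bounded.
\end{abstract}

\section{The heavy-tailed stochastic volatility model}

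Financial returns have heavy tails, and their scale changes at random over
time. A stochastic volatility model assigns these two features to separate
factors. For $p$ assets observed at $n$ dates, it describes the $p\times n$
data matrix $\bX$ by
\begin{equation}\label{eq:model}
X_{it}=\sigma_{it}\,Z_{it}\,,\qquad i,t\ge 1\,.
\end{equation}
The {\em noise} $(Z_{it})$ is iid, the {\em volatility} $(\sigma_{it})$ is a
non-negative strictly stationary field, and the two are independent. Letters
without indices stand for generic elements. Heavy tails enter through the
condition
\begin{equation}\label{eq:rv}
\P(|Z|>x)=x^{-\alpha}L(x)\,,\qquad x>0\,,
\end{equation}
with $L$ slowly varying and $\alpha\in(0,4)$. Our object is the {\em sample
covariance matrix} $\bS=\bX\bX'=(S_{ij})$ when $p=p_n$ grows with $n$.

For iid entries and $p$ proportional to $n$, Poisson limits for the largest
eigenvalues were found by Soshnikov \cite{So04,So06} when $\alpha<2$, and by
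Auffinger et al.\ \cite{ABP} when $2\le\alpha<4$. The second range is the
difficult one. It is handled in \cite{ABP} by truncating the entries and
estimating traces of high powers, and Basrak et al.\ \cite{BCHJ} build on
these estimates for dependent entries. Another approach compares $\bS$ with its
diagonal; see Davis et al.\ \cite{DPS}, Heiny and Mikosch \cite{HM17} and, for
the model \eqref{eq:model} with fixed $p$, Jan{\ss}en et al.\ \cite{JMRX}.

Heiny and Mikosch \cite{HM19} carried out this comparison for \eqref{eq:model}
with $p\to\infty$. Their main result, Theorem~2.1 in \cite{HM19}, states that
$\bS-\diag(\bS)$ is negligible in spectral norm. For $\alpha>2$ they square
this matrix and split the square into three parts. One part is treated by
truncation, and for the other two they refer to the proof of Lemma~4.1 in
\cite{HM17}. The Poisson limit, Theorem~2.3 in \cite{HM19}, is then derived
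from a large deviation theorem for dependent sums and a second large deviation
estimate, conditional on the volatility. We prove both theorems afresh, using
no result from the papers above.

Our argument for $\alpha>2$ writes $\bS-\diag(\bS)$ as a sum over the columns
of $\bX$. Given the volatility, the summands are independent and centered, and
their variances involve only second moments of $Z$. This decomposition and the
variance calculation were used with matrix Bernstein inequalities by Cai et
al.\ \cite[Appendix B.2.1]{CLCPC} for subspace estimation and by Ndaoud et
al.\ \cite[Appendix A]{NST} for clustering; these are the closest precedents
for our method. What we add is that the method reaches every $\alpha<4$ at
almost no cost. It is enough to bound each summand by its Frobenius norm, and
the square of that norm is controlled by one scalar martingale inequality. The
matrix tail bound we need, Lemma~\ref{lem:matrix}, is proved in a few lines by
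the argument of Ahlswede and Winter \cite{AW}. For $\alpha\le2$ we use the
Frobenius norm of the whole matrix, as in \cite{HM19}, but a fractional moment
makes truncation unnecessary. For the Poisson limit we use the observation,
familiar from \cite{So04,ABP}, that a row contains at most one large entry.

The two theorems are stated in Section~\ref{sec:results}, under the same
numbers as in \cite{HM19}, and proved in Sections~\ref{sec:proofdiag} and
\ref{sec:proofpp}. The linearly transformed and the thinned models of
\cite{HM19} are not revisited.

\subsection*{Notation and standard tools}

\subsubsection*{Matrices}
We write $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms,
so that $\|\cdot\|_2\le\|\cdot\|_F$. Setting the off-diagonal entries of $\bA$
to zero gives $\diag(\bA)$. For symmetric matrices, $\lambda_i(\bA)$ is the
$i$th largest eigenvalue, and $\bA\preceq\bB$ means that $\bB-\bA$ is positive
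semidefinite.

\subsubsection*{Normalization}
Throughout, $m=np$, and $(a_k)$ satisfies $\P(|Z|>a_k)\sim 1/k$. Thus
$a_{np}=m^{1/\alpha+o(1)}$. Constants $c$ do not depend on $n$ and may change
from line to line.

\subsubsection*{Two inequalities}
The {\em von Bahr--Esseen inequality} \cite{vBE} says that real martingale
differences $D_1,\ldots,D_k$ satisfy
\begin{equation}\label{eq:vbe}
\E\big[|D_1+\cdots+D_k|^s\big]\le 2\sum_{j=1}^k\E\big[|D_j|^s\big]\,,
\qquad 1\le s\le 2\,.
\end{equation}
For $0<s\le1$ the same bound holds for arbitrary random variables, by
subadditivity. The {\em Golden--Thompson inequality} \cite[Section IX.3]{Bh}
says that any two real symmetric matrices of the same size satisfy
\begin{equation}\label{eq:gt}
\tr e^{\bA+\bB}\le\tr\big(e^{\bA}e^{\bB}\big)\,.
\end{equation}

\section{Convergence results for the sample covariance matrix}
\label{sec:results}

The first result is the diagonal approximation. Its rate is given by the
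exponent
\[
\gamma_\alpha=\frac1\alpha+\max\Big(\frac1{2\alpha},\frac14\Big)\,,
\]
which is smaller than $2/\alpha$ precisely when $\alpha<4$.

\begin{theorem}\label{thm:diag}
Suppose that the model \eqref{eq:model} satisfies:
\begin{enumerate}
\item[\rm(1)] $p=n^\beta\ell(n)$, with $\beta\in(0,1]$ and $\ell$ slowly
varying;
\item[\rm(2)] \eqref{eq:rv} holds with $\alpha\in(0,4)$, and $Z$ is centered if
it is integrable;
\item[\rm(3)] $\E[\sigma^q]<\infty$ for every $q>0$.
\end{enumerate}
Then $(np)^{-\gamma}\|\bS-\diag(\bS)\|_2\stp0$ for every
$\gamma>\gamma_\alpha$. In particular,
\[
a_{np}^{-2}\,\|\bS-\diag(\bS)\|_2\stp0\,,\qquad n\to\infty\,.
\]
\end{theorem}

\begin{remark}
The proof uses condition (1) only through
\begin{equation}\label{eq:p}
p\le m^{1/2+o(1)}\,,
\end{equation}
and stationarity only through the common law of the $\sigma_{it}$. If
$\beta>1$, it therefore applies to $\bX'$ and gives the same conclusions for
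$\bX'\bX$ in place of $\bS$.
\end{remark}

The second result describes the eigenvalues. They are centered by
\[
c_n=\begin{cases}
0\,,&\alpha\in(0,2)\,,\\
n\,\E[\sigma^2]\,\E[Z^2\1(|Z|\le a_{np})]\,,&\alpha=2\,,\\
n\,\E[X^2]\,,&\alpha\in(2,4)\,.
\end{cases}
\]

\begin{theorem}\label{thm:pp}
Suppose that, besides {\rm(1)--(3)},
\begin{enumerate}
\item[\rm(4)] the field $(\sigma_{it})$ is ergodic, and the strong mixing
coefficients of $(\sigma_{1t}^2)_{t\ge1}$ satisfy $\alpha_j\le c\,j^{-\kappa}$
for some $\kappa>1$.
\end{enumerate}
Let $\varepsilon_x$ be the unit mass at $x$. Then, as point processes on
$\R\setminus\{0\}$,
\[
N_n=\sum_{i=1}^p\varepsilon_{a_{np}^{-2}(\lambda_i(\bS)-c_n)}\std N\,,
\qquad n\to\infty\,,
\]
where $N$ is Poisson, has no negative points, and
$\E[N(x,\infty)]=\E[\sigma^\alpha]\,x^{-\alpha/2}$ for $x>0$.
\end{theorem}

In \cite{HM19}, both theorems assume $\alpha\ne2$ and a balance condition on
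the two tails of $Z$, and the second also assumes that $\sigma$ is bounded.

\section{Proof of Theorem~\ref{thm:diag}}\label{sec:proofdiag}

It suffices to prove that, for every $\gamma>\gamma_\alpha$,
\begin{equation}\label{eq:goal}
\P\big(\|\bS-\diag(\bS)\|_2>m^\gamma\big)\to0
\quad\text{uniformly over deterministic }\sigma_{it}\in[0,1]\,.
\end{equation}
Indeed, for $\epsilon>0$, the probability that one of the $m$ volatilities
exceeds $m^\epsilon$ is at most $m\,\P(\sigma>m^\epsilon)$, which tends to zero
by (3). Conditioning on the volatilities and dividing them by $m^\epsilon$, we
obtain from \eqref{eq:goal} that
$\P(\|\bS-\diag(\bS)\|_2>m^{\gamma+2\epsilon})\to0$ in the original model. As
$\gamma>\gamma_\alpha$ and $\epsilon>0$ are arbitrary, the theorem follows.

For the rest of this section we fix $\gamma>\gamma_\alpha$ and numbers
$\sigma_{it}\in[0,1]$. None of the bounds will depend on these numbers.

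\subsubsection*{The case $\alpha\in(0,2]$}
Choose $r\in(0,\alpha)$ with $r\gamma>3/2$. For $i\ne j$, the $n$ terms of
$S_{ij}=\sum_tX_{it}X_{jt}$ are independent, have $r$th absolute moments at
most $(\E[|Z|^r])^2<\infty$, and are centered if $r>1$. Since $r<2$,
subadditivity, \eqref{eq:vbe} and \eqref{eq:p} give
\[
\E\big[\|\bS-\diag(\bS)\|_F^r\big]\le\sum_{i\ne j}\E\big[|S_{ij}|^r\big]
\le c\,np^2\le m^{3/2+o(1)}\,.
\]
Markov's inequality yields \eqref{eq:goal}.

\subsubsection*{The case $\alpha\in(2,4)$}
We use the following tail bound, whose proof closes the section.

\begin{lemma}\label{lem:matrix}
Let $\bH_1,\ldots,\bH_n$ be independent symmetric $p\times p$ matrices with
centered, square integrable entries. If $K>0$ and
$\sum_t\|\E[\bH_t^2]\|_2\le K^2$, then
\[
\P\Big(\Big\|\sum_{t=1}^n\bH_t\Big\|_2>xK\Big)
\le\sum_{t=1}^n\P\big(\|\bH_t\|_2>K\big)+2p\,e^{1-x}\,,\qquad x>0\,.
\]
\end{lemma}

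A constant factor is absorbed by a small change of $\gamma$, so we may assume
$\E[Z^2]=1$. Choose $r\in(2,\alpha)$ and $\theta$ with
$1/r+1/4<\theta<\gamma$, and put $K=m^\theta$. Since $\theta>1/2$, we have
$np\le K^2$ and, by \eqref{eq:p}, $p^2\le K^2/2$ for large $n$. Write
\[
\bS-\diag(\bS)=\sum_{t=1}^n\bH_t\,,\qquad
(\bH_t)_{ij}=X_{it}X_{jt}\,\1(i\ne j)\,.
\]
The matrices $\bH_t$ are independent and centered.

\medskip\noindent{\em The variance of a summand.}
The entry $(\bH_t^2)_{ij}=X_{it}X_{jt}\sum_{k\ne i,j}X_{kt}^2$ has mean zero if
$i\ne j$, and mean at most $p$ if $i=j$. Hence
$\sum_t\|\E[\bH_t^2]\|_2\le np\le K^2$.

\medskip\noindent{\em The size of a summand.}
Fix $t$ and let $Y_i=Z_{it}^2$. Then
\[
\|\bH_t\|_2^2\le\|\bH_t\|_F^2\le Q:=\sum_{i\ne j}Y_iY_j\,,
\qquad \E[Q]\le p^2\le K^2/2\,.
\]
Revealing $Y_1,\ldots,Y_p$ in turn expresses $Q-\E[Q]$ as the sum of the
martingale differences
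\[
D_j=2\,(Y_j-1)\,(Y_1+\cdots+Y_{j-1}+p-j)\,,\qquad j=1,\ldots,p\,.
\]
The two brackets are independent, and by Minkowski's inequality the second has
$L^{r/2}$-norm at most $cp$. Thus $\E[|D_j|^{r/2}]\le c\,p^{r/2}$, and
\eqref{eq:vbe} with $s=r/2$ gives $\E[|Q-\E[Q]|^{r/2}]\le c\,p^{1+r/2}$. By
Markov's inequality and \eqref{eq:p},
\[
\sum_{t=1}^n\P\big(\|\bH_t\|_2>K\big)\le n\,\P\big(Q-\E[Q]>K^2/2\big)
\le c\,\frac{np^{1+r/2}}{K^r}\le m^{1+r/4-r\theta+o(1)}\to0\,.
\]
Lemma~\ref{lem:matrix} with $x=m^{\gamma-\theta}$ now yields \eqref{eq:goal}.
\qed

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
By scaling, let $K=1$. Put $\chi_t=\1(\|\bH_t\|_2\le1)$ and
$v_t=\|\E[\bH_t^2]\|_2$. The polynomial $1+y+y^2$ dominates $e^y$ on $[-1,1]$
and is positive on all of $\R$. Therefore
$\chi_te^{\bH_t}\preceq\bI+\bH_t+\bH_t^2$, whether $\chi_t$ is one or zero.
Taking expectations, we get $\E[\chi_te^{\bH_t}]\preceq e^{v_t}\bI$.

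Let $\bM_t=\bH_1+\cdots+\bH_t$ and
$\phi_t=\E[\chi_1\cdots\chi_t\tr e^{\bM_t}]$, with $\bM_0=\mathbf 0$ and
$\phi_0=p$. By \eqref{eq:gt}, independence and the positive definiteness of
$e^{\bM_{t-1}}$,
\[
\phi_t\le\E\Big[\chi_1\cdots\chi_{t-1}
\tr\big(e^{\bM_{t-1}}\,\E[\chi_te^{\bH_t}]\big)\Big]\le e^{v_t}\phi_{t-1}\,.
\]
Hence $\phi_n\le e\,p$, and Markov's inequality gives
$\P(\lambda_1(\bM_n)>x,\ \chi_1\cdots\chi_n=1)\le p\,e^{1-x}$. The same bound
holds for $-\bM_n$. It remains to add the probabilities $\P(\chi_t=0)$.
\end{proof}

\begin{remark}
The recursion for $\phi_t$ is that of \cite{AW}. For related and more refined
inequalities see Hopkins et al.\ \cite[Proposition A.7]{HSSS} and Jirak et al.\
\cite{JMSW}. Keeping $\chi_t$ outside the exponential spares us any recentering
or symmetrization. A positive quadratic plays a similar role in Minsker
\cite{Mi}.
\end{remark}

\section{Proof of Theorem~\ref{thm:pp}}\label{sec:proofpp}

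We first show that the small entries of a row contribute only the centering
$c_n$, and then that the large entries have a Poisson limit. We need Karamata's
theorem \cite[Section 1.6]{BGT} in the following form: for large $x$,
\begin{equation}\label{eq:kar}
\begin{aligned}
\E[|Z|^k\1(|Z|\le x)]&\le c\,x^k\,\P(|Z|>x)\,,&&k>\alpha\,,\\
\E[|Z|^k\1(|Z|>x)]&\le c\,x^k\,\P(|Z|>x)\,,&&0<k<\alpha\,.
\end{aligned}
\end{equation}
Write $a=a_{np}$ and $u=a\,p^{-1/(4\alpha)}$. Then $u\to\infty$, and the Potter
bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:u}
m\,\P(|Z|>u)=(a/u)^{\alpha+o(1)}=p^{1/4+o(1)}\,.
\end{equation}
With $\overline Z_{it}=Z_{it}\1(|Z_{it}|\le u)$ we have $S_{ii}=T_i+a^2V_i$,
where
\[
T_i=\sum_{t=1}^n\sigma_{it}^2\overline Z_{it}^2\,,\qquad
V_i=a^{-2}\sum_{t=1}^nX_{it}^2\,\1(|Z_{it}|>u)\,.
\]

\subsubsection*{The small entries}
Davydov's inequality \cite{Da} states that
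$|\cov(\sigma_{11}^2,\sigma_{1,1+j}^2)|\le
c\,\alpha_j^{1-2/q}(\E[\sigma^{2q}])^{2/q}$ for $q>2$. By (3) and (4), this
bound is summable in $j$ when $q$ is large, so
$\var(\sum_{t\le n}\sigma_{1t}^2)\le cn$. Conditioning on the volatility, we
find
\[
\var(T_1)=n\,\E[\sigma^4]\var(\overline Z^2)
+\big(\E[\overline Z^2]\big)^2\var\Big(\sum_{t=1}^n\sigma_{1t}^2\Big)
\le c\,n\,\E[\overline Z^4]\,.
\]
The $T_i$ have a common law, so \eqref{eq:kar} and \eqref{eq:u} imply
\[
a^{-4}\,\E\Big[\max_{i\le p}(T_i-\E[T_1])^2\Big]\le a^{-4}p\var(T_1)
\le c\,(u/a)^4\,m\,\P(|Z|>u)=p^{1/4-1/\alpha+o(1)}\to0\,.
\]
Moreover,
\[
a^{-2}\,|\E[T_1]-c_n|\le c\,n\,\P(|Z|>u)=p^{-3/4+o(1)}\to0\,.
\]
For $\alpha\ne2$ this is \eqref{eq:kar} with $k=2$, and for $\alpha=2$ it
follows from $Z^2\1(u<|Z|\le a)\le a^2\1(|Z|>u)$. Let $\bV$ be the diagonal
matrix with entries $V_1,\ldots,V_p$. The last two displays and
Theorem~\ref{thm:diag} show that
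\begin{equation}\label{eq:delta}
\delta_n:=\big\|a^{-2}(\bS-c_n\bI)-\bV\big\|_2\stp0\,.
\end{equation}

\subsubsection*{The large entries}
Call $f:\R\to[0,\infty)$ a {\em test function} if it is bounded, uniformly
continuous and zero on $[-\eta,\eta]$ for some $\eta>0$.

\begin{lemma}\label{lem:poisson}
For every test function $f$ we have $\sum_{i=1}^pf(V_i)\std\int f\,dN$.
\end{lemma}

\begin{proof}
By \eqref{eq:u}, the probability that some row has two indices $t$ with
$|Z_{it}|>u$ is at most $pn^2\,\P(|Z|>u)^2=p^{-1/2+o(1)}$. The probability that
some entry has $|Z_{it}|\le u$ and $X_{it}^2>\eta a^2$ is at most
$m\,\P(\sigma^2>\eta\,p^{1/(2\alpha)})$, which tends to zero by (1) and (3).
Outside these two events,
\begin{equation}\label{eq:same}
\sum_{i}f(V_i)=\sum_{i,t}f(X_{it}^2/a^2)\,.
\end{equation}

For $s\ge0$ let $g_n(s)=m\,\E[1-e^{-f(s^2Z^2/a^2)}]$. Since
$m\,\P(s^2Z^2>xa^2)\to s^\alpha x^{-\alpha/2}$ for all $x>0$,
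\[
g_n(s)\to s^\alpha\Lambda\,,\qquad
\Lambda=\frac\alpha2\int_0^\infty\big(1-e^{-f(x)}\big)\,x^{-\alpha/2-1}\,dx\,.
\]
Markov's inequality and \eqref{eq:kar} give, for large $n$ and all $s\ge0$,
\[
g_n(s)\le m\,\P(|Z|>a)+\frac{m\,s^4}{\eta^2a^4}\,\E[Z^4\1(|Z|\le a)]
\le c\,(1+s^4)\,.
\]
Hence $\E[|g_n(\sigma)-\sigma^\alpha\Lambda|]\to0$ by dominated convergence.
As $n,p\to\infty$, the mean ergodic theorem for fields \cite[Chapter 6]{Kr}
gives $m^{-1}\sum_{i,t}\sigma_{it}^\alpha\to\E[\sigma^\alpha]$ in $L^1$. The
variables $y_{it}=g_n(\sigma_{it})/m\in[0,1]$ therefore satisfy
\[
\sum_{i,t}y_{it}\stp\E[\sigma^\alpha]\,\Lambda\,,\qquad
\E\Big[\sum_{i,t}y_{it}^2\Big]\le\frac cm\to0\,.
\]
Now condition on the volatility, and use
$|\prod(1-y_{it})-\prod e^{-y_{it}}|\le\sum y_{it}^2$ and bounded convergence:
\[
\E\Big[e^{-\sum_{i,t}f(X_{it}^2/a^2)}\Big]=\E\Big[\prod_{i,t}(1-y_{it})\Big]
\to e^{-\E[\sigma^\alpha]\Lambda}=\E\Big[e^{-\int f\,dN}\Big]\,.
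\]
This holds for every positive multiple of $f$. The lemma follows from the
continuity theorem for Laplace transforms and \eqref{eq:same}.
\end{proof}

\subsubsection*{The eigenvalues}
Let $f$ be a test function, vanishing on $[-\eta,\eta]$, with modulus of
continuity $\omega$. By Weyl's inequality \cite[Section III.2]{Bh},
\[
\max_{i\le p}\big|a^{-2}(\lambda_i(\bS)-c_n)-\lambda_i(\bV)\big|\le\delta_n\,.
\]
If $\delta_n\le\eta/2$ and $\lambda_i(\bV)\le\eta/2$, then $f$ vanishes at both
of the points compared here. On the event $\{\delta_n\le\eta/2\}$ we thus have
\[
\Big|\int f\,dN_n-\sum_{i=1}^pf(V_i)\Big|
\le\omega(\delta_n)\;\#\{i\le p:V_i>\eta/2\}\,.
\]
The count on the right is bounded in probability, by Lemma~\ref{lem:poisson}
applied to a test function that equals one on $[\eta/2,\infty)$. By
\eqref{eq:delta}, the right-hand side tends to zero in probability, and
Lemma~\ref{lem:poisson} gives $\int f\,dN_n\std\int f\,dN$. Every non-negative
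continuous function with compact support in $\R\setminus\{0\}$ is a test
function. Hence the Laplace functionals converge, which is equivalent to
$N_n\std N$; see \cite[Proposition 3.19]{Re}. \qed

\begin{thebibliography}{99}\small

\bibitem{AW} {\sc Ahlswede, R., and Winter, A.}
Strong converse for identification via quantum channels.
{\em IEEE Trans. Inform. Theory 48} (2002), 569--579.

\bibitem{ABP} {\sc Auffinger, A., Ben Arous, G., and P\'ech\'e, S.}
Poisson convergence for the largest eigenvalues of heavy tailed random matrices.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat. 45} (2009), 589--610.

\bibitem{vBE} {\sc von Bahr, B., and Esseen, C.-G.}
Inequalities for the $r$th absolute moment of a sum of random variables,
$1\le r\le2$. {\em Ann. Math. Statist. 36} (1965), 299--303.

\bibitem{BCHJ} {\sc Basrak, B., Cho, Y., Heiny, J., and Jung, P.}
Extreme eigenvalue statistics of $m$-dependent heavy-tailed matrices.
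arXiv:1910.08511.

\bibitem{Bh} {\sc Bhatia, R.} {\em Matrix Analysis.} Springer, New York, 1997.

\bibitem{BGT} {\sc Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L.}
{\em Regular Variation.} Cambridge University Press, 1987.

\bibitem{CLCPC} {\sc Cai, C., Li, G., Chi, Y., Poor, H.~V., and Chen, Y.}
Subspace estimation from unbalanced and incomplete data matrices:
$\ell_{2,\infty}$ statistical guarantees. arXiv:1910.04267.

\bibitem{DPS} {\sc Davis, R.~A., Pfaffel, O., and Stelzer, R.}
Limit theory for the largest eigenvalues of sample covariance matrices with
heavy-tails. {\em Stochastic Process. Appl. 124} (2014), 18--50.

\bibitem{Da} {\sc Davydov, Yu.~A.}
Convergence of distributions generated by stationary stochastic processes.
{\em Theory Probab. Appl. 13} (1968), 691--696.

\bibitem{HM17} {\sc Heiny, J., and Mikosch, T.}
Eigenvalues and eigenvectors of heavy-tailed sample covariance matrices with
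general growth rates: the iid case.
{\em Stochastic Process. Appl. 127} (2017), 2179--2207.

\bibitem{HM19} {\sc Heiny, J., and Mikosch, T.}
The eigenstructure of the sample covariance matrices of high-dimensional
stochastic volatility models with heavy tails.
{\em Bernoulli 25} (2019), 3590--3622. arXiv:2001.04964.

\bibitem{HSSS} {\sc Hopkins, S.~B., Schramm, T., Shi, J., and Steurer, D.}
Fast spectral algorithms from sum-of-squares proofs: tensor decomposition and
planted sparse vectors. arXiv:1512.02337.

\bibitem{JMRX} {\sc Janssen, A., Mikosch, T., Rezapour, M., and Xie, X.}
The eigenvalues of the sample covariance matrix of a multivariate heavy-tailed
stochastic volatility model. {\em Bernoulli 24} (2018), 1351--1393.

\bibitem{JMSW} {\sc Jirak, M., Minsker, S., Shen, Y., and Wahl, M.}
Concentration and moment inequalities for sums of independent heavy-tailed
random matrices. arXiv:2407.12948.

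\bibitem{Kr} {\sc Krengel, U.} {\em Ergodic Theorems.} de Gruyter, Berlin, 1985.

\bibitem{Mi} {\sc Minsker, S.}
Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed
entries. {\em Ann. Statist. 46} (2018), 2871--2903.

\bibitem{NST} {\sc Ndaoud, M., Sigalla, S., and Tsybakov, A.~B.}
Improved clustering algorithms for the bipartite stochastic block model.
arXiv:1911.07987.

\bibitem{Re} {\sc Resnick, S.~I.}
{\em Extreme Values, Regular Variation, and Point Processes.}
Springer, New York, 1987.

\bibitem{So04} {\sc Soshnikov, A.}
Poisson statistics for the largest eigenvalues of Wigner random matrices with
heavy tails. {\em Electron. Commun. Probab. 9} (2004), 82--91.

\bibitem{So06} {\sc Soshnikov, A.}
Poisson statistics for the largest eigenvalues in random matrix ensembles.
In {\em Mathematical Physics of Quantum Mechanics}, Lecture Notes in Phys. 690.
Springer, Berlin, 2006, pp.~351--364.

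\end{thebibliography}
\end{document}
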